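\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\mathbf d}
\newcommand{\bz}{\mathbf z}
\newcommand{\cN}{\mathcal N}
\title{Counting strongly-connected digraphs with prescribed in/out-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strong connectivity, degree sequence, asymptotic enumeration, switchings}
\subjclass{05C30, 05C20, 05C80}

\begin{document}

\begin{abstract}
We determine the fraction of strongly connected digraphs among the simple digraphs with a given sequence of positive in/out-degrees. For $n$ vertices, $m=n+r$ arcs and largest degree $D$, an explicit formula gives this fraction with absolute error $O(D^2/m)$ for every sequence, and with relative error $O(D^3/r)$ whenever $D^3\le r$. The order of the relative error is best possible, so the condition $D=o(r^{1/3})$ for the formula to be asymptotic cannot be weakened. Summing over the sequences, we recover the count of strongly connected digraphs by vertices and arcs, due to Pittel and to P\'erez-Gim\'enez and Wormald, with an error term that is smaller than Pittel's and holds for $m=O(n\ln n)$.
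\end{abstract}

\maketitle

\section{Introduction}

In 1977 Wright \cite{Wr} studied $g(n,m)$, the number of strongly connected digraphs on $[n]$ with $m$ arcs, for a fixed excess $r:=m-n$. (Digraphs have no loops and no multiple arcs.) For connected undirected graphs the case of growing excess was settled by Bender, Canfield and McKay \cite{BCM}. Pittel and Wormald \cite{PW} gave a second proof, in which the main step is to find the fraction of connected graphs among the graphs of minimum degree at least $2$.

The directed problem was solved in 2010, in two independent papers. P\'erez-Gim\'enez and Wormald \cite{PGW} found $g(n,m)$ up to a factor $1+o(1)$, for $r\to\infty$ and $m=O(n\ln n)$. Pittel \cite{Pi} treated $m=O(n)$, with a relative error $O(r^{-1}\ln^2r+n^{-1/2+\eps})$, and he expected the true order of the error to be $1/r$. Both papers compute the probability that a random digraph with positive in/out-degrees is strongly connected. That probability is an average over degree sequences, dominated by those which resemble a truncated Poisson sample.

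Much less is known about an individual sequence. Cooper and Frieze \cite[Theorem 3(vi)]{CF} found the limiting probability of strong connectivity for sequences that satisfy several moment conditions and have largest degree $o(n^{1/12})$. As noted in \cite{PGW}, their result would give $g(n,m)$ when $r=\Theta(n)$. Cai and Perarnau \cite{CP} later obtained the size of the giant strong component under a second moment condition only. For undirected graphs with given degrees, see \cite{GO} and \cite{ARY}.

We prove that the formula for the strongly connected fraction holds sequence by sequence, for every excess, and we find how large the degrees may be. Let $\bd=(d_v^-,d_v^+)_{v\in[n]}$ be the in/out-degree sequence of some digraph with $m=n+r>n$ arcs, all degrees being positive. Let $P(\bd)$ be the fraction of strongly connected digraphs among the digraphs with these degrees. Write $d^\pm(S)=\sum_{v\in S}d^\pm_v$, and introduce
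\begin{gather*}
U^+=\{v:d_v^+=1\},\qquad U^-=\{v:d_v^-=1\},\qquad W=U^+\cap U^-,\\
K^+=m-d^-(U^+),\qquad K^-=m-d^+(U^-),\qquad M=m-|W|.
\end{gather*}
Our approximation to $P(\bd)$ is
\[
\Phi(\bd)=\frac{K^+K^-}{mM}\,e^{\beta},\qquad \beta=1+\frac{M-K^+-K^-}{m}.\tag{1}
\]
Let $D$ be the largest of the $2n$ degrees, and put
\[
K=\min\{K^+,K^-\},\qquad J=\max\{d^-(S),\,d^+(S):|S|\le D\}.
\]
Then $J\le D^2$ and $K\ge r/D$.

\begin{theorem}\label{main}
For every $\bd$,
\[
P(\bd)=\Phi(\bd)+O(J/m).\tag{2}
\]
If $J\le K$, then
\[
P(\bd)=\Phi(\bd)\bigl(1+O(J/K)\bigr).\tag{3}
\]
In particular, $P(\bd)=\Phi(\bd)(1+O(D^3/r))$ whenever $D^3\le r$. The implied constants are absolute.
\end{theorem}

No moment condition is imposed, and (3) applies even when $P(\bd)$ is very small. Suppose, for instance, that the empirical distribution of $(d_v^-,d_v^+)$ converges, together with its mean, to an integrable law not concentrated at $(1,1)$. By uniform integrability $D=o(n)$ and $J=o(n)$, while $K=\Theta(n)$. So $P(\bd)\sim\Phi(\bd)$, even if the variances are infinite.

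Multiplying (3) by McKay's formula (5.1) for the number of all digraphs with degrees $\bd$, or by its extension in \cite{GHIM}, gives the number of the strongly connected ones.

One might hope that $P(\bd)\sim\Phi(\bd)$ throughout the sparse range $D=o(r^{1/2})$. This is false.

\begin{theorem}\label{sharp}
There are constants $D_0,c_0>0$ with the following property. If $D\ge D_0$, $D$ divides $r$, $D^3\le c_0r$ and $n\ge 3r/D$, then some $\bd$ with these parameters has $J/K=D^3/(3r)$ and
\[
P(\bd)\le(1-c_0D^3/r)\,\Phi(\bd).
\]
\end{theorem}

Thus both the exponent $1/3$ and the remainder term $O(D^3/r)$ are best possible. For the sequences with $J>K$ we prove only the absolute estimate (2).

Returning to $g(n,m)$, let $c=m/n$ and define $\la$ by $\la e^\la/(e^\la-1)=c$. Let $Y$ be a Poisson$(\la)$ variable conditioned to be positive, and put
\[
\rho=\frac{\la}{e^\la-1},\qquad \sigma=\rho e^{-\la},\qquad
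\omega=1+\frac{\ln r}{\ln(2+n/r)}.
\]

\begin{theorem}\label{count}
If $r\to\infty$ and $m=O(n\ln n)$, then
\begin{multline*}
g(n,m)=\frac{m!}{2\pi n\var[Y]}\,\frac{(e^\la-1)^{2n}}{\la^{2m}}\,
\frac{(1-\rho)^2}{1-\sigma}\,
\exp\Bigl(-c-\frac{\la^2}{2}+2\rho-\sigma\Bigr)\\
\times\bigl(1+O(\omega^2/r+\omega^4/n)\bigr).\tag{4}
\end{multline*}
\end{theorem}

Since $\omega=O(\ln r)$, the term $n^{-1/2+\eps}$ of \cite{Pi} drops to $n^{-1}\ln^4r$, in a wider range of $m$. For $r\le n^{1-\eps}$ the remainder is $O(1/r)$.

\smallskip\noindent{\bf Note.} The leading factor in (4) agrees with \cite[Theorem 1.4]{PGW}. Formula (1) of the preprint \cite{Pi} lacks the factor $e^{2\rho-\sigma}$. This factor corresponds to our $e^\beta$. It arises because strong connectivity by itself excludes the loops in $U^+\cup U^-$.
\smallskip

The division into simple and complex sink-sets follows \cite{Pi} and \cite{PGW}. Suppressing the vertices of $W$ is a device of \cite{Wr} and \cite{PGW}, and the use of forward and backward searches goes back to Karp \cite{Ka}. The parameter $J$ is a directed version of the one used by Gao and Ohapkin \cite{GO}. Our main step is to permit loops in $U^+\cup U^-$, and only there. The resulting symmetry collapses the inclusion--exclusion over cycles, used in \cite{Pi}, into an exact identity involving two arcs.

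Section 1 sets up a random matching and estimates the conditional probabilities of its pairs. Section 2 contains the identity and disposes of the cycles. In Section 3 we bound the complex components and prove Theorem \ref{main}. Sections 4 and 5 prove Theorems \ref{sharp} and \ref{count}.

As in \cite{Pi}, $A\le_bB$ stands for $A=O(B)$. The letters $C,c_1$ denote positive constants that may change from line to line, and $\eps_0>0$ is a fixed, sufficiently small, absolute constant.

\section{Matching the tails to the heads}

We will use the inequalities
\[
r\le M\le3r,\quad r/D\le K^\pm\le M,\quad D\le J\le D^2,\quad
d^\pm(S)\le J\lceil |S|/D\rceil.\tag{1.1}
\]
For the first, $M-r$ is the number of vertices outside $W$, and each of them contributes at least $1$ to $\sum_v(d_v^-+d_v^+-2)=2r$. For the second, $\sum_v(d_v^\pm-1)=r$ forces at least $r/D$ vertices to lie outside $U^\pm$. The others are immediate.

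A \emph{scheme} has vertex set $[n]$ or $[n]\setminus W$. A vertex $v$ carries $d_v^+$ \emph{tails} and $d_v^-$ \emph{heads}. So there are $N$ of each, with $N=m$ or $N=M$. Some of the tails are declared \emph{rigid}. We view a matching of tails to heads as a multi-digraph, and call it \emph{admissible} if
\begin{itemize}
\item no two rigid tails of one vertex are matched into the same vertex;
\item no rigid tail of a vertex outside $U^+\cup U^-$ forms a loop.
\end{itemize}
A pair whose tail is in $U^+$, or whose head is in $U^-$, cannot take part in a violation of either rule. We call such a pair \emph{unconstrained}.

We consider only schemes that have an admissible perfect matching, and $\pi$ denotes a uniformly random one. For a partial matching $F$ with $\pr(F\subset\pi)>0$, write $\pr_F$ and $\ex_F$ for conditioning on $F\subset\pi$, and put $N_F=N-|F|$. The tails and heads not used by $F$ are \emph{free}.

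\begin{lemma}\label{switch}
Let $J\le\eps_0N$ and $|F|\le N/2$. Let $s$ be a free tail, at a vertex $u$, and let $h$ be a free head.

{\rm(a)} $\pr_F(sh\in\pi)\le1/(N_F-4J)$.

{\rm(b)} If $sh$ is unconstrained, then $\pr_F(sh\in\pi)=(1+O(J/N))/N_F$.

{\rm(c)} Let a vertex set $S\not\ni u$ have $\ell$ free heads, and let $F$ have no arc from $u$ to $S$. Then
\[
\pr_F(s\text{ is matched into }S)\ge\min\{\ell/(3N),\,1/(2D)\}.
\]
The same holds with tails and heads interchanged and arcs reversed.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{switch}]
We use switchings of two and three pairs, as in \cite{Mc} and \cite{MW}. Given $\pi$, call a tail and a head \emph{close} if they are at the same vertex, or if $\pi$ has an arc from the vertex of the tail to that of the head. A tail is close to at most $J+D\le2J$ heads, and a head to at most $2J$ tails. Put $p=\pr_F(sh\in\pi)$.

Let $\pi\supset F$ contain $sh$. Choose $xy\in\pi\setminus F$ with $y$ not close to $s$ and $x$ not close to $h$; there are at least $N_F-4J$ choices. Replace $sh,xy$ with $sy,xh$. Neither new pair is a loop or is parallel to another pair. So the result is admissible, and it determines $\pi$ and $xy$. This proves (a).

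Now suppose that $sh$ is not a forbidden loop. Let $\mathcal B_{sh}$ be the event that $s$ is rigid and another rigid tail of $u$ is matched to another head at the vertex of $h$. Take $\pi\supset F$ outside $\mathcal B_{sh}$ with $sh\notin\pi$, say $sy,xh\in\pi$. Choose $x'y'\in\pi\setminus F$ with $y'$ not close to $x$ and $x'$ not close to $y$. There are at least $N_F-4J$ choices, none of them equal to $sy$ or $xh$. Replace the three pairs with $sh,xy',x'y$. The last two pairs are not loops and are not parallel to any other pair. The pair $sh$ violates no rule, since $\pi\notin\mathcal B_{sh}$. Each outcome arises in at most $N_F^2$ ways, so
\[
p\,N_F^2\ge\bigl(1-p-\pr_F(\mathcal B_{sh})\bigr)(N_F-4J).\tag{1.2}
\]
For an unconstrained pair $\mathcal B_{sh}$ is empty, and (b) follows.

In (c), if $\pr_F(\mathcal B_{sh})\le1/2$ for every free head $h$ in $S$, then (1.2) gives $p\ge1/(3N)$ for each of them. Otherwise $s$ is rigid, and with probability above $1/2$ some free rigid tail of $u$ is matched into $S$. There are at most $D$ such tails and they are exchangeable, so the probability for $s$ is at least $1/(2D)$. The reversed statement follows in the same way, the free heads of a vertex being exchangeable.
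\end{proof}

\noindent{\bf Note 1.1.} Rigidity is attached to the tails only. However, the conclusions of Lemma \ref{switch}, and of Lemma \ref{identity} below, are symmetric under reversal of arcs. Whatever we derive from them for the sink-sets holds for the source-sets too.

\section{Counting the digraphs that have no sink/source-cycles}

A cycle inside $U^+$ has no arcs leaving it, and a cycle inside $U^-$ has no arcs entering it. (Loops count as cycles.) Since $r\ge1$, either one rules out strong connectivity. Let $\cN(A,B)$ be the event that $\pi$ has no cycle inside $A$ and no cycle inside $B$.

\begin{lemma}\label{identity}
Let $A\subset U^+$ and $B\subset U^-$ be disjoint sets of vertices of the scheme, not touched by $F$. For any $u\in A$ and $v\in B$,
\[
\pr_F(\cN(A,B))=\pr_F(\text{no arc from $u$ to $A$, and no arc from $B$ to $v$}).\tag{2.1}
\]
If $A$ or $B$ is empty, the corresponding condition is omitted.

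Suppose also that $J\le\eps_0N$ and $|F|\le N/3$. Let $a$ be the number of free heads outside $A$, and $b$ the number of free tails outside $B$. Then
\[
\pr_F(\cN(A,B))=\frac{ab}{N_F^2}\bigl(1+O(J/N)\bigr)+O(1/N),\tag{2.2}
\]
and the last term is absent if $A$ or $B$ is empty.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{identity}]
The cycles inside $A$ are vertex-disjoint, and so are those inside $B$. A family of such cycles is therefore described by a permutation $\tau$ of a set $S\subset A$ and a permutation $\tau'$ of a set $S'\subset B$. By inclusion--exclusion,
\[
\pr_F(\cN(A,B))=\sum_{S,S',\tau,\tau'}(-1)^{\mathrm{cyc}(\tau)+\mathrm{cyc}(\tau')}\,
\pr_F(\pi\text{ contains the cycles of $\tau$ and $\tau'$}).
\]
Permuting the partners of the tails in $A$ preserves $F$, admissibility, and the arcs inside $B$. The same is true for the heads in $B$ and the arcs inside $A$. Hence the probability in the sum does not depend on $\tau,\tau'$. As in the proof of the matrix-tree theorem, the terms cancel: $\sum_\tau(-1)^{\mathrm{cyc}(\tau)}=0$ if $|S|\ge2$. What remains is
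\[
\pr_F(\cN(A,B))=\ex_F[(1-L_A)(1-L_B)],
\]
where $L_A,L_B$ count the loops in $A,B$.

For $x\in A$, exchanging the partners of the tails of $x$ and $u$ is a bijection between the matchings with a loop at $x$ and those with an arc $u\to x$. It does not change $L_B$. So $L_A$ may be replaced with the indicator of an arc from $u$ to $A$. That indicator depends only on the arcs inside $A$. Hence, in the same way, $L_B$ may be replaced with the indicator of an arc from $B$ to $v$. This proves (2.1).

Let $s$ be the tail of $u$ and $h$ the head of $v$. The event on the right of (2.1) occurs if $sh\in\pi$. Otherwise it requires that $s$ be matched to one of $a-1$ heads, and $h$ to one of $b-1$ tails. By Lemma \ref{switch}(b), its probability is
\[
\bigl(1+O(J/N)\bigr)\Bigl(\frac1{N_F}+\frac{(a-1)(b-1)}{N_F(N_F-1)}\Bigr)
=\bigl(1+O(J/N)\bigr)\frac{ab+N_F-a-b}{N_F^2},
\]
which gives (2.2). If $B=\emptyset$, then $b=N_F$ and the probability is $(1+O(J/N))a/N_F$. The case $A=\emptyset$ is symmetric.
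\end{proof}

We call a scheme on $[n]\setminus W$ a \emph{kernel scheme}, and write $Q$ for the probability that its matching $\pi$ is strongly connected.

\begin{theorem}\label{reduce}
If $J\le\eps_0m$, then
\[
P(\bd)=e^\beta\,\frac Mm\,\overline Q\,\bigl(1+O(J/m)\bigr),\tag{2.3}
\]
where $\overline Q$ is a weighted average of the values of $Q$ over kernel schemes.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{reduce}]
Take the scheme on $[n]$ with all tails rigid. Every digraph with degrees $\bd$ comes from $\prod_vd_v^-!\,d_v^+!$ admissible matchings. Loops can occur only in $U=U^+\cup U^-$, so a strongly connected $\pi$ has none. Therefore
\[
P(\bd)=\pr(\pi\text{ is strongly connected})/\pr(\pi\text{ has no loops}).
\]

Consider the denominator. For $v\in U$ put $p_v=d_v^-d_v^+/m$. Then $p_v\le D/m$ and $\sum_{v\in U}p_v=\beta\le2$. By Lemma \ref{switch}(b), any $k\le m/2$ given vertices of $U$ all have loops with probability
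\[
\exp\bigl(O(k(J+k)/m)\bigr)\prod p_v=\bigl(1+O(C^kJ/m)\bigr)\prod p_v .
\]
The sum of $\prod p_v$ over ordered $k$-tuples of distinct vertices is $\beta^k+O(k^22^kD/m)$. Hence the $k$-th binomial moment of the number of loops is $(\beta^k+O(C^kJ/m))/k!$. The Bonferroni inequalities, cut at $k=\lfloor m/2\rfloor$, show that the denominator is $e^{-\beta}+O(J/m)$.

Consider the numerator. By Lemma \ref{identity} with $A=W$ and $B=\emptyset$, there is no cycle inside $W$ with probability $(M/m)(1+O(J/m))$. On this event each tail outside $W$ starts a path that has its inner vertices in $W$ and ends at a head outside $W$. These paths cover $W$. Condition on the ordered list of inner vertices for every such tail. Then $\pi$ is determined by the induced matching $\pi'$ of the tails and heads outside $W$.

All pairs meeting $W$ are unconstrained. So $\pi$ is admissible exactly when $\pi'$ is admissible in the kernel scheme whose rigid tails are those with empty lists. Thus $\pi'$ is uniform in that scheme. Finally, $\pi$ is strongly connected exactly when $\pi'$ is.
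\end{proof}

From here to the end of Section 4 we work in a kernel scheme, and $U^\pm$ stands for $U^\pm\setminus W$. These two sets are disjoint. There are $K^+$ heads outside $U^+$, and $K^-$ tails outside $U^-$. Put
\[
\cN=\cN(U^+,U^-),\qquad\Psi=K^+K^-/M^2,
\]
so that $\Phi(\bd)=e^\beta(M/m)\Psi$. For $J\le\eps_0M$, (2.2) and (1.1) give
\[
Q\le\pr(\cN)=\Psi\bigl(1+O(J/M)\bigr)+O(1/M),\qquad 1/M\le3\Psi D/K.\tag{2.4}
\]

\section{Bounding the contribution of the complex sink/source-sets}

A \emph{sink component} is a strong component with no arcs leaving it. It is \emph{complex} if it is not contained in $U^+$, that is, if it has more arcs than vertices. Source components are defined dually. On the event $\cN$, all sink and source components are complex.

\begin{theorem}\label{complex}
If $J\le\eps_0K$, then $\pr(\cN)-Q\le_b\Psi J/K$.
\end{theorem}

The \emph{forward search} from $v$ starts with $R=\{v\}$. At each step it reveals the partner of the first free tail in $R$, and adds the vertex of that partner to $R$. It ends when $R$ has no free tails. A step is a \emph{collision} if the partner was already in $R$. A step changes the number of free tails in $R$ by $\xi$, where $\xi=-1$ for a collision and $\xi=d_w^+-1$ if a new vertex $w$ is reached. The \emph{backward search} is dual. Fix $\gamma=10^{-3}$.

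\begin{lemma}\label{step}
Let $J\le\eps_0K$. Let $R$ contain all vertices touched by $F$, and let $d^\pm(R)\le4\gamma M$. Reveal the partner of a free tail in $R$. Then each given head is revealed with probability at most $2/M$, and
\[
\ex_F\bigl[e^{-\xi/D}\bigr]\le e^{-1/(50D)}.\tag{3.1}
\]
If in addition $d^-(R)\le\gamma K$, then
\[
\ex_F\bigl[e^{-\xi}\bigr]\le e^{-K/(5M)}.\tag{3.2}
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{step}]
As $|F|\le4\gamma M$, the first claim follows from Lemma \ref{switch}(a). In particular, $\pr_F(\xi=-1)\le2d^-(R)/M$. By Lemma \ref{switch}(c), each $w\notin R$ is reached with probability at least $1/(3M)$. Also,
\[
\sum_{w\notin R}(d_w^+-1)\ge r-4\gamma M\ge M/4.
\]
Using $e^x-1\le2x$ and $1-e^{-x}\ge x/2$ on $[0,1]$, we get
\[
\ex_F\bigl[e^{-\xi/D}\bigr]\le1+\frac{16\gamma}{D}-\frac1{24D}\le1-\frac1{50D}.
\]
At least $K^+-d^-(R)$ free heads give $\xi\ge1$. Applying Lemma \ref{switch}(a) to all other free heads, we obtain, for $d^-(R)\le\gamma K$,
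\[
\pr_F(\xi\ge1)\ge\frac{K^+-d^-(R)-4J}{N_F-4J}\ge\frac{K}{2M}.
\]
Hence $\ex_F[e^{-\xi}]\le1+4\gamma K/M-K/(4M)\le1-K/(5M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Call a sink component $A$ \emph{light} if $d^-(A)\le\gamma M$, and a source component $B$ light if $d^+(B)\le\gamma M$. Otherwise call them \emph{heavy}. If $\cN$ holds and $\pi$ is not strongly connected, there are a complex sink component and a complex source component that are disjoint. Either one of them is light, or both are heavy.

\smallskip\emph{A light component.} By Note 1.1 it suffices to consider sink components. For $T=2,4,8,\dots$, let $Z_T$ count the light complex sink components whose number of arcs $\mu$ lies in $(T/2,T]$. Put $J_T=J\lceil T/D\rceil$, so that any $T$ vertices carry at most $J_T$ heads.

For a head $h$, at a vertex $v$, let $\mathcal E_h$ be the event that $h$ belongs to an arc inside such a component $A$. Then
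\[
\ex[Z_T]\le\frac2T\sum_h\pr(\mathcal E_h).\tag{3.3}
\]
Run the forward search from $v$ for at most $T$ steps, stopping early if $d^-(R)$ or $d^+(R)$ exceeds $\gamma M$. Let $\xi_t$ be its increments. On $\mathcal E_h$ we have $d^+(A)=\mu\le d^-(A)\le\gamma M$. So the search makes exactly $\mu$ steps, and $\sum_t\xi_t=-d_v^+\le-1$. It reveals $h$ at some step $i$, which is a collision. As there are $\mu-|A|+1\ge2$ collisions, some step $j\ne i$ is a collision too.

Fix $i$, and take $(\theta,\kappa)=(1/D,1/(50D))$. Multiply the indicator that step $i$ is made and reveals $h$ by the factors $e^{\kappa-\theta\xi_t}$ of all other steps made. By Lemma \ref{step} and successive conditioning, this product has expectation at most $2/M$. On $\mathcal E_h$, for the right $i$, it is at least $e^{\kappa T/2-3}$. Summing over $i\le T$ and using (3.3), we get
\[
\ex[Z_T]\le_be^{-T/(100D)}.\tag{3.4}
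\]

If $J_T\le\gamma K$, then (3.2) applies at every step, and we take $(\theta,\kappa)=(1,K/(5M))$ instead. Fix $j$ as well, and replace the factor of step $j$ with the indicator that this step is made and is a collision. The expectation is now at most $(2/M)(2J_T/M)$. On $\mathcal E_h$, for the right $i,j$, the other increments add up to at most $1$, so the product is again at least $e^{\kappa T/2-3}$. Therefore, with $x=TK/M$,
\[
\ex[Z_T]\le_b\frac{TJ_T}{M}\,e^{-x/10}\le\frac JK\,x(1+3x)\,e^{-x/10}.\tag{3.5}
\]
Here we used $T/D=xM/(KD)\le3x$, by (1.1).

Let $F$ be a possible arc set of a component $A$ counted by $Z_T$. Since $F$ uses all tails of $A$, this component is present exactly when $F\subset\pi$. Apply (2.2) to $U^+\setminus A$ and $U^-\setminus A$, for which $a\le K^++J_T$ and $b\le K^-$. Together with (2.4) this gives
\[
\pr_F(\cN)\le_b\frac{(K^++J_T)K^-}{M^2}+\frac1M\le_b\Psi\,(1+J_T/K).
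\]
Hence
\[
\pr(\cN\text{ holds and there is a light sink component})\le_b\Psi\sum_T(1+J_T/K)\,\ex[Z_T].
\]
The terms with $J_T\le\gamma K$ add up to $O(J/K)$ by (3.5), since $x$ runs through a geometric progression. In the other terms $T/D\ge\gamma K/(2J)$ and $1+J_T/K\le2+T/D$. By (3.4), they add up to $O(J/K)$ as well.

\smallskip\emph{Two heavy components.} Let $\mathcal H_{v,w}$ be the event that $v$ lies in a heavy sink component and $w$ in a heavy source component disjoint from it. By Markov's inequality,
\[
\pr\Bigl(\bigcup_{v,w}\mathcal H_{v,w}\Bigr)\le
\sum_{v,w}\frac{d_v^-d_w^+}{(\gamma M)^2}\,\pr(\mathcal H_{v,w})
\le\gamma^{-2}\max_{v,w}\pr(\mathcal H_{v,w}).
\]
Now put $T=D\lfloor\gamma M/J\rfloor\le\gamma M$. By (1.1), any $T$ vertices carry at most $\gamma M$ heads and at most $\gamma M$ tails. So a heavy component has more than $T$ vertices.

Run $T$ steps of the forward search from $v$, and then $T$ steps of the backward search from $w$, reaching sets $S$ and $S'$. Abort if a search ends early or if the two sets meet. On $\mathcal H_{v,w}$ we do not abort. The set $R$ of all vertices reached has $d^\pm(R)\le2(\gamma M+D)\le4\gamma M$, so (3.1) or its dual applies at every step. For each search, the probability that it is completed without aborting and has $\sum_t\xi_t\le T/100$ is therefore at most
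\[
e^{T/(100D)}e^{-T/(50D)}=e^{-T/(100D)}.
\]

In the remaining case $S$ has more than $T/100$ free tails, and $S'$ has more than $T/100$ free heads. Reveal the partners of $\lceil T/100\rceil$ of these tails, one at a time. On $\mathcal H_{v,w}$ none lies in $S'$, and until one does, Lemma \ref{switch}(c) applies to $S'$. Thus
\[
\pr(\mathcal H_{v,w})\le2e^{-T/(100D)}+
\exp\Bigl(-\frac T{100}\min\Bigl\{\frac{T}{300M},\frac1{2D}\Bigr\}\Bigr).
\]
We have $T/D\ge\gamma M/(2J)$ and, since $J\le D^2$, also $T^2/M\ge\gamma^2M/(4J)$. So
\[
\pr(\mathcal H_{v,w})\le3e^{-c_1M/J}\le_b(J/M)^2\le\Psi J/K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $J\le\eps_0K$, then (2.4) and Theorem \ref{complex} give $Q=\Psi(1+O(J/K))$ in every kernel scheme. So (3) follows from (2.3) in this case.

Next, $Q=\Psi+O(J/M)$ always. For $J\le\eps_0K$ this holds because $\Psi\le K/M$. For $\eps_0K<J\le\eps_0M$, both $\Psi$ and $Q$ are $O(J/M)$, by the same inequality and (2.4). For $J>\eps_0M$ it is trivial. Now (2.3) gives (2) if $J\le\eps_0m$. For larger $J$, (2) is trivial since $\Phi(\bd)\le e^2$.

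It remains to prove (3) for $\eps_0K<J\le K$, where it says only that $P(\bd)\le_b\Phi(\bd)$. If $J\le\eps_0M$, this follows from (2.3) and (2.4). Otherwise $K>\eps_0M$, so $\Phi(\bd)\ge\eps_0^2M/m\ge\eps_0^2J/m$, and it follows from (2).
\end{proof}

\section{Showing that the remainder term is sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $k=r/D$ and $\eps=D^3/r=D^2/k\le c_0$. Take $k$ vertices of each of the types
\[
(d^-,d^+)=(D,1),\quad(1,D),\quad(2,2),
\]
and let the other $n-3k$ vertices have type $(1,1)$. To realize these degrees, call the vertices of the three types $x_i,y_i,z_i$, with $i$ taken modulo $k$. Use the arcs $x_i\to y_i$, $y_i\to x_{i+1},\dots,x_{i+D}$ and $z_i\to z_{i+1},z_{i+2}$, and subdivide one arc $n-3k$ times.

Here $M=k(D+3)$, $K^\pm=3k$, $J=D^2$ and $\Psi=\Theta(D^{-2})$. Thus $J/M$ and $1/(M\Psi)$ are $O(\eps/D)$. In any kernel scheme, (2.4) gives
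\[
\pr(\cN)=\Psi\bigl(1+O(\eps/D)\bigr).\tag{4.1}
\]

A \emph{theta} is a partial matching consisting of two paths from a vertex $v$ of type $(2,2)$ to a vertex $u\in U^+$, and one path from $u$ back to $v$. The paths have $\ell_1,\ell_2,\ell_3\in[1,D]$ inner vertices, all distinct and in $U^+\setminus\{u\}$. The first path uses the first tail of $v$. A theta contained in $\pi$ is a proper sink component, so two of them are vertex-disjoint. Let $Z$ be the number of thetas in $\pi$.

Given $\ell_1,\ell_2,\ell_3$, with sum $\ell$, a theta has $\ell+3$ pairs. The number of such thetas is
\[
2k\cdot k(k-1)\cdots(k-\ell)\cdot D^{\ell+1}(D-1)=\Theta(M^{\ell+2}),
\]
because $\ell\le3D$, $D^2\le k$ and $M/(kD)=1+3/D$. Summing over the $D^3$ triples, we get $\sum_FM^{-|F|}=\Theta(D^3/M)=\Theta(\eps)$, where $F$ runs over all thetas.

Let $F$ be a theta, or a union of two disjoint thetas. Since $|F|(J+|F|)/M=O(\eps)$, Lemma \ref{switch}(a) gives $\pr(F\subset\pi)\le_bM^{-|F|}$. For one theta there is a lower bound of the same order. Indeed, reveal the two pairs leaving $v$ first. By Lemma \ref{switch}(c) and the symmetry among the $D$ heads of a vertex, each has conditional probability at least $1/(3M)$. The other pairs are unconstrained, so Lemma \ref{switch}(b) applies to them.

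Given $F\subset\pi$, no cycle inside $U^+$ meets $F$. Apply (2.2) to $U^-$ and the untouched part of $U^+$. Both $a$ and $b$ are $\Theta(k)$, so $\pr_F(\cN)=\Theta(\Psi)$. Consequently
\[
\ex[Z\mathbf 1_{\cN}]\ge c_1\eps\Psi,\qquad \ex[Z(Z-1)\mathbf 1_{\cN}]\le C\eps^2\Psi.
\]
Since $\mathbf 1_{\{Z\ge1\}}\ge Z-Z(Z-1)$, (4.1) yields
\[
Q\le\Psi\bigl(1-c_1\eps+C\eps^2+C\eps/D\bigr).
\]
The last factor in (2.3) is $1+O(\eps/D)$. Taking $D_0$ large and $c_0$ small completes the proof.
\end{proof}

\noindent{\bf Note 4.1.} By (2), $P(\bd)-\Phi(\bd)\to0$ whenever $D=o(m^{1/2})$. This exponent is optimal too. Take two complete digraphs on $k\ge3$ vertices, together with all arcs from the first to the second. This digraph is determined by its degrees, so $P(\bd)=0$. Yet $\Phi(\bd)=1$ and $D^2\le2m$.

\section{Summing over the degree sequences}

The number of digraphs with degrees $\bd$ is $m!\,q(\bd)/\prod_vd_v^-!\,d_v^+!$, where $q(\bd)$ is the probability that an unrestricted random matching has no loops or multiple arcs. By McKay \cite[Theorem 4.6]{Mc} (see also \cite[Theorem 1.1]{Pi}), for $D=o(m^{1/4})$,
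\[
q(\bd)=\exp\Bigl(-\frac1m\sum_vd_v^-d_v^+-\frac1{2m^2}\sum_v(d_v^-)_2\sum_v(d_v^+)_2+O(D^4/m)\Bigr),\tag{5.1}
\]
where $(d)_2=d(d-1)$.

We also use standard facts on negative association \cite{Ef}, \cite{JP}. Independent integer variables with log-concave distributions, conditioned on their sum, are negatively associated. This property is preserved by independent unions, and by taking nondecreasing functions of disjoint groups of variables. For a sum of negatively associated variables, the variance and the exponential moments are at most those for independent summands with the same marginals. In particular, Bernstein's inequality holds.

\begin{proof}[Proof of Theorem \ref{count}]
We have $c=\la+\rho$, $\sigma=\rho^2/c$ and $\var[Y]=c(1-\rho)$. Both $\la$ and $\var[Y]$ are $\Theta(r/n)$, and $c\le_b\omega\le_b\ln r$.

Let the in-degrees be $n$ independent copies of $Y$, conditioned to have sum $m$. Let the out-degrees be an independent vector with the same law. With $a_j=[x^j](e^x-1)^n$,
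\[
g(n,m)=m!\,a_m^2\,\frac rm\,\ex[X],\qquad X:=\frac mr\,q(\bd)P(\bd),\tag{5.2}
\]
where $X=0$ if $\bd$ is not realizable. By (2.1), with no rigid tails, an unrestricted matching has no cycle inside $W$ with probability exactly $M/m$. Hence $X\le M/r\le3$.

\smallskip\emph{The law of one degree.} Let $\phi(t)=\ex[e^{itY}]$. From $|\sinh z|\le\sinh|z|$ we get $|\phi(t)|\le e^{-\la(1-\cos t)/2}$ for real $t$. The function $\ln\phi(t)-it$ is analytic and $O(\la)$ in the disc $|t|\le1$. So for $|t|\le1/2$,
\[
\ln\phi(t)=ict-\tfrac12\var[Y]t^2-i\alpha t^3+O(\la t^4),\qquad\alpha=O(\la).
\]
Fourier inversion, in which the odd terms integrate to zero, now gives
\[
a_j=\frac{(e^\la-1)^n}{\la^j}\cdot\frac{1+O(1/r)}{(2\pi n\var[Y])^{1/2}},\qquad j=m-1,\,m.\tag{5.3}
\]
It also shows that a sum of $n-1$ copies of $Y$ takes any given value with probability $O(r^{-1/2})$. Thus a single degree $d$ has $\pr(d=j)\le_b\pr(Y=j)$. Since $Y-1$ is stochastically dominated by Poisson$(\la)$,
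\[
n\,\pr(d>j)\le_br\la^{j-1}/j!\le_be^{-j},\qquad j\ge C\omega.\tag{5.4}
\]
For the last step use $\la\le6/(2+n/r)$ if $r\le n$, and $\la+\ln r=O(\omega)$ if $r>n$. In particular, $\ex[D^4]\le_b\omega^4$.

Comparing coefficients in $((e^x-1)^n)'=ne^x(e^x-1)^{n-1}$, and using (5.3), we find
\begin{align*}
\pr(d=1)&=c-\frac{a_{m-1}}{a_m}=\rho+O(1/n),\\
\ex[(d)_2]&=\frac{m-1}{n}\,\frac{a_{m-1}}{a_m}=c\la+O(c/n).
\end{align*}

\smallskip\emph{Concentration.} Introduce
\[
\bz=\Bigl(\frac{K^+}r,\ \frac{K^-}r,\ \frac Mr,\ \frac1m\sum_vd_v^-d_v^+,\ \frac1n\sum_v(d_v^-)_2,\ \frac1n\sum_v(d_v^+)_2\Bigr).
\]
By the last two formulas, $\ex[\bz]=\bz^0+O(c/r+c/n)$, where
\[
\bz^0=\Bigl(\frac{m(1-\rho)}r,\ \frac{m(1-\rho)}r,\ \frac{m(1-\sigma)}r,\ c,\ c\la,\ c\la\Bigr).
\]
The first three coordinates of $\bz^0$ are $\Theta(1)$. Up to an additive constant, $z_i=r^{-1}\sum_vf_i(d_v^-,d_v^+)$, where $f_1,\dots,f_6$ are the nondecreasing functions
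\[
x\mathbf 1_{\{y\ge2\}},\quad y\mathbf 1_{\{x\ge2\}},\quad\mathbf 1_{\{x+y\ge3\}},\quad
\frac rm(xy-1),\quad\frac rn(x)_2,\quad\frac rn(y)_2.
\]
Comparison with $Y$ gives $\ex[f_i^2]\le_bc^2\min\{1,\la\}\le_bc\la$ for $i\le3$, and $\ex[f_i^2]\le_b(r/n)^2c^4$ for $i\ge4$. By negative association,
\[
\ex\bigl[\|\bz-\ex[\bz]\|^2\bigr]\le_bc/r+c^4/n.\tag{5.5}
\]

Let $k=\lfloor r^{1/20}\rfloor$. Let $G$ be the event that $D\le k$ and $|z_i-\ex[z_i]|\le r^{-1/10}$ for all $i$. Truncating the degrees at $k$ keeps each $f_i$ nondecreasing and bounds it by $ck^2\le r^{1/5}$. By (5.4), the truncation changes $\ex[\sum_vf_i]$ by $o(1)$. Also, $n\ex[f_i^2]\le_brc^5$. So Bernstein's inequality and (5.4) give $\pr(G^c)\le_be^{-k}$.

\smallskip\emph{Averaging.} On $G$ we have $K=\Theta(r)$. By (3) and (5.1),
\begin{gather*}
X=e^{H(\bz)}\bigl(1+O(D^2/r+D^4/m)\bigr),\\
H(\bz):=\ln\frac{z_1z_2}{z_3}+1+\frac rm(z_3-z_1-z_2)-z_4-\frac{z_5z_6}{2c^2}.
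\end{gather*}
The first and second derivatives of $H$ are bounded within a fixed distance of $\bz^0$. Expand $e^H$ about $\ex[\bz]$. The linear term has mean zero, so its relative contribution on $G$ is $O(\pr(G^c)^{1/2})$. The quadratic term is bounded by (5.5). The contribution of $G^c$ to $\ex[X]$ is $O(e^{-k})$, which is negligible because $H(\bz^0)=O(\ln^2r)$. Hence
\[
\ex[X]=e^{H(\bz^0)}\bigl(1+O(\omega^2/r+\omega^4/n)\bigr),
\]
where
\[
e^{H(\bz^0)}=\frac mr\,\frac{(1-\rho)^2}{1-\sigma}\,\exp\Bigl(2\rho-\sigma-c-\frac{\la^2}2\Bigr).
\]
Substituting this and (5.3) into (5.2), we obtain (4).
\end{proof}

\end{document}
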